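\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ML}{\mathcal L}
\newcommand{\MG}{\mathcal G}
\newcommand{\gc}{\mathsf g}
\newcommand{\mc}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The Graver complexity of $K_{3,m}$ is not $3^{m-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Graver complexity $\gc(K_{3,m})$ of the complete bipartite graph $K_{3,m}$ bounds the complexity of Markov bases for all $3\times m\times r$ contingency tables. It has been conjectured to equal $3^{m-1}$, and its exponential growth rate was known to lie between $2$ and $6$. We disprove the conjecture for every $m\geq 420$. We also show that $\gamma=\lim \gc(K_{3,m})^{1/m}$ exists and that $2.6358\ldots\leq\gamma\leq 2.8284\ldots$. The upper bound is $2\sqrt2$ and the lower bound is the cube of the Mahler measure of $1+x+y$. The Markov complexity of $K_{3,m}$ lies between $(1.3813\ldots-o(1))^m$ and $(\gamma+o(1))^m$.
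\end{abstract}

\maketitle

\section{Introduction}

Diaconis and Sturmfels \cite{DS} showed that generators of a toric ideal give moves connecting all contingency tables with prescribed margins. Aoki and Takemura \cite{AT} found that for $3\times3\times r$ tables these moves stop becoming more complicated as $r$ grows. Santos and Sturmfels \cite{SS} explained this by attaching two finite invariants to an integer matrix $A$, its Markov complexity $\mc(A)$ and its Graver complexity $\gc(A)\geq\mc(A)$. Both are hard to determine. Kosta and Thoma \cite{KT} proved that they are unbounded already for monomial curves in $\mathbb A^4$, and Onn, Thoma and Vladoiu \cite{OTV} decided for which sizes and ranks of matrices they are bounded.

The central example is the incidence matrix of $K_{3,m}$, whose Lawrence liftings describe $3\times m\times r$ tables with fixed line sums. By the universality theorem of De Loera and Onn \cite{DO}, every bounded integer program can be written as a problem on such tables. The number $\gc(K_{3,m})$ is the exponent in the running time of the original $n$-fold algorithm for these problems \cite{DHOW}. Its values for $m=2,3,4$ are $3,9,27$, see \cite{SS,FH}, and the introduction of \cite{KT} records the open conjecture that
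\begin{equation}\label{conj}
\gc(K_{3,m})=3^{m-1}\quad\text{for all } m\geq 2 .
\end{equation}

Berstein and Onn \cite{BO} proved the bounds $\gc(K_{3,m})\geq 17\cdot2^{m-3}-7$ and $\gc(K_{3,m})=O(m^46^m)$, and posed the problem of narrowing the gap. Kudo and Takemura \cite{KuT} extended the lower bound to other complete bipartite graphs. Finhold and Hemmecke \cite{FH} raised it to $24\cdot 2^{m-3}-21$, and by a further constant factor for large $m$. To our knowledge, neither of the bases $2$ and $6$ has been improved. As for the Markov complexity, it is remarked in \cite{BO} that an exponential lower bound follows, but no base is given. An explicit polynomial lower bound appears in \cite{KOT}.

In this paper we show that \eqref{conj} is false, and we determine the exponential growth rate of $\gc(K_{3,m})$ to within eight per cent. Let $\mu=1.38135\ldots$ be the Mahler measure of $1+x+y$.

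\medskip
\noindent\textbf{Theorem~\ref{main}.}
{\itshape
\begin{enumerate}
\item[(a)] For all $m\geq2$ we have $\gc(K_{3,m})<\frac12m^4(2\sqrt2)^m$. In particular $\gc(K_{3,m})<3^{m-1}$ for all $m\geq420$.
\item[(b)] The limit $\gamma=\lim_{m\to\infty}\gc(K_{3,m})^{1/m}$ exists, and
\[2.6358\ldots=\mu^3\leq\gamma\leq2\sqrt2=2.8284\ldots.\]
\item[(c)] $(\mu-o(1))^m\leq\mc(K_{3,m})\leq(\gamma+o(1))^m$.
\end{enumerate}}
\medskip

Both bounds come from regarding the cycles of $K_{3,m}$ as edges of a tripartite $3$-uniform hypergraph. For the upper bound, a determinant of cycles becomes a determinant of $n=3m-2$ triples on $n+2$ vertices. Some vertex then has degree at most two, and eliminating it gives a deletion--contraction recurrence with growth $2^{n/2}$. Related determinants occur in the theory of Latin trades, where McCourt \cite{Mc} obtained the growth bound $6^{n/5}$ for triples coming from triangulations of the sphere. We need a bound for arbitrary tripartite families. No bound for general $0/1$ matrices with three ones in each row would suffice, since the Fano plane gives determinants $24^{n/7}>3^{n/3}$, see \cite{BR}.

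For the lower bound we encode the recurrence $x_n+x_{n+1}+x_{n+\ell}=0$ using one column of the table for every three variables. That Mahler measures govern the growth of such systems is classical, see \cite{LSW}. The difficulty is that a large determinant need not give a large primitive relation, because the minors may have a large common factor. We remove this factor by choosing the boundary conditions at random, in the spirit of the random perturbations of \cite{EGV}. The conditions are then encoded through binary expansions, as in \cite{DO}.

Section~\ref{sec:prelim} reduces the problem to linear relations among cycles, and Section~\ref{sec:det} bounds their coefficients. Section~\ref{sec:systems} turns systems of linear equations into such relations and proves that $\gamma$ exists. Section~\ref{sec:family} treats the family of recurrences above. In Section~\ref{sec:main} we prove Theorem~\ref{main} and derive its consequences.

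\section{Preliminaries}\label{sec:prelim}

For an integer matrix $A$ let $\ML(A)=\operatorname{Ker}_{\ZZ}(A)$. A sum of integer vectors is \emph{conformal} if no coordinate is positive in one summand and negative in another. The \emph{Graver basis} $\MG(A)$ consists of the nonzero elements of $\ML(A)$ that are not conformal sums of two nonzero elements of $\ML(A)$. Every element of $\ML(A)$ is a conformal sum of elements of $\MG(A)$. The \emph{fiber} of ${\bf u}={\bf u}^+-{\bf u}^-\in\ML(A)$ is the set of nonnegative integer vectors ${\bf t}$ with $A{\bf t}=A{\bf u}^+$. A \emph{Markov basis} is a set of moves in $\ML(A)$ that connects every fiber.

The $r$-th \emph{Lawrence lifting} $A^{(r)}$ is the matrix whose kernel consists of the sequences $({\bf u}_1,\dots,{\bf u}_r)$ in $\ML(A)$ with sum zero. We call the ${\bf u}_i$ \emph{layers}, and the number of nonzero layers the \emph{type}. The \emph{Graver complexity} $\gc(A)$ is the largest type of an element of $\MG(A^{(r)})$ as $r$ varies. The \emph{Markov complexity} $\mc(A)$ is the largest type of an element of a minimal Markov basis of some $A^{(r)}$. We have $\mc(A)\leq\gc(A)<\infty$, see \cite{SS}.

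From now on $m\geq2$ and $A_m$ is the incidence matrix of $K_{3,m}$. We write $\gc(K_{3,m})$ and $\mc(K_{3,m})$ for its complexities. The lattice $\ML(A_m)$ consists of the $3\times m$ integer tables with zero row and column sums, and has rank $2m-2$. Its Graver basis consists of the \emph{cycles}, that is, the tables with alternating entries $\pm1$ along a $4$-cycle or a $6$-cycle of $K_{3,m}$, see \cite{St}. Put
\[
\eps_1=(0,1,-1)^T,\qquad \eps_2=(-1,0,1)^T,\qquad \eps_3=(1,-1,0)^T .
\]
We will use repeatedly that
\begin{equation}\label{eq:eps}
\sigma_1\eps_1+\sigma_2\eps_2+\sigma_3\eps_3=0\quad\Longleftrightarrow\quad\sigma_1=\sigma_2=\sigma_3 .
\end{equation}
For $i,j,k\in\{1,\dots,m\}$ define the table
\[
c(i,j,k)=\eps_1e_i^T+\eps_2e_j^T+\eps_3e_k^T\in\ML(A_m).
\]
It is zero if $i=j=k$, a $4$-cycle if exactly two indices agree, and a $6$-cycle otherwise. Every cycle has the form $\pm c(i,j,k)$. In particular there are fewer than $m^3$ cycles up to sign.

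A nonempty sequence of cycles is a \emph{minimal zero-sum sequence} if it sums to zero and no nonempty proper subsequence does. Part (a) of the next statement is due to Santos and Sturmfels \cite{SS}. Part (b) is a case of the lower bound of Ho\c sten and Sullivant \cite{HS}; see also \cite{KOT}. We include the short proofs.

\begin{Proposition}\label{zerosum}
\begin{enumerate}
\item[(a)] The number $\gc(K_{3,m})$ is the largest length of a minimal zero-sum sequence of cycles.
\item[(b)] A minimal zero-sum sequence of $4$-cycles has length at most $\mc(K_{3,m})$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let ${\bf u}=({\bf u}_1,\dots,{\bf u}_r)$ be a minimal zero-sum sequence. The $i$-th layer of a conformal summand of ${\bf u}$ is $0$ or ${\bf u}_i$, so ${\bf u}\in\MG(A_m^{(r)})$. Conversely, take an element of $\MG(A_m^{(r)})$ and write each nonzero layer as a conformal sum of cycles. These cycles form a zero-sum sequence whose length is at least the type. It is minimal, since a nonempty proper zero-sum subsequence would give a conformal decomposition.

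(b) If ${\bf u}_i$ is a $4$-cycle, then ${\bf u}_i^+$ and ${\bf u}_i^-$ are the only nonnegative integer tables with the line sums of ${\bf u}_i^+$. An element of the fiber of ${\bf u}$ therefore has $i$-th layer ${\bf u}_i^+$ or ${\bf u}_i^-$, and the indices of the second kind form a zero-sum subsequence. Hence the fiber is $\{{\bf u}^+,{\bf u}^-\}$, and every Markov basis contains ${\bf u}$ up to sign.
\end{proof}

\begin{Lemma}\label{rankone}
Let $(c_i)$ be a finite family of cycles whose lattice of integer linear relations is $\ZZ h$, with $h\neq0$. Then $\gc(K_{3,m})\geq\sum|h_i|$. If all the $c_i$ are $4$-cycles, then $\mc(K_{3,m})\geq\sum|h_i|$.
\end{Lemma}

\begin{proof}
Take $|h_i|$ copies of $\sgn(h_i)c_i$ for each $i$. A zero-sum subsequence gives a relation $h'$ with every $h_i'$ between $0$ and $h_i$. Since $h'\in\ZZ h$, it equals $0$ or $h$. Now apply Proposition~\ref{zerosum}.
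\end{proof}

A relation $\sum h_ic_i=0$ is \emph{primitive} if the $h_i$ are nonzero integers with greatest common divisor one and every proper subfamily of $(c_i)$ is linearly independent. Let $\kappa(m)$ be the largest absolute value of a coefficient in a primitive relation among cycles of $K_{3,m}$. The following is the usual comparison between Graver bases and circuits, see \cite[Chapter 4]{St}.

\begin{Lemma}\label{circuits}
We have $\kappa(m)\leq\gc(K_{3,m})<2m^4\kappa(m)$.
\end{Lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{rankone}. For the second, take a minimal zero-sum sequence. If it contains two opposite cycles, its length is two. Otherwise the set $C$ of cycles occurring in it has fewer than $m^3$ elements. Let $h\in\NN^C$ be the vector of multiplicities.

The extreme rays of the cone $\{x\in\RR^C_{\geq0}:\sum_c x_c\,c=0\}$ are spanned by primitive relations. Each of these has at most $2m-1$ terms, so its $1$-norm is less than $2m\kappa(m)$. By Carath\'eodory's theorem, $h=\sum\lambda_jz_j$ with $\lambda_j\geq0$ and at most $|C|$ such relations $z_j$. If some $\lambda_j\geq1$, then $z_j\leq h$ coordinatewise, and $h=z_j$ by minimality. Otherwise $\|h\|_1\leq\sum\|z_j\|_1$. In both cases $\|h\|_1<2m^4\kappa(m)$.
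\end{proof}

\section{Determinants of triples}\label{sec:det}

For vectors $v_1,\dots,v_n$ in a lattice $\Lambda$ of rank $n$, let $D_\Lambda(v_1,\dots,v_n)$ be the absolute value of their determinant in a basis of $\Lambda$. We use two elementary rules.
\begin{enumerate}
\item[(D1)] If $\varphi\colon\Lambda\to\ZZ$ is a homomorphism with $\varphi(v_1)=1$ and $\varphi(v_i)=0$ for $i\geq2$, then $D_\Lambda(v_1,\dots,v_n)=D_{\ker\varphi}(v_2,\dots,v_n)$.
\item[(D2)] If $\pi\colon\Lambda\to\Lambda'$ is a surjection of lattices and $v_1,\dots,v_k$ is a basis of its kernel, then $D_\Lambda(v_1,\dots,v_n)=D_{\Lambda'}(\pi v_{k+1},\dots,\pi v_n)$.
\end{enumerate}

Let $V$ be a set of $n+2$ vertices, partitioned into three nonempty classes $V_1,V_2,V_3$. Let $\Lambda(V)\subset\ZZ^V$ be the lattice of vectors whose coordinate sums over the three classes are equal. It has rank $n$. A \emph{triple} is a vector $e_a+e_b+e_c\in\Lambda(V)$ with $a\in V_1$, $b\in V_2$ and $c\in V_3$.

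\begin{Theorem}\label{triples}
Any $n$ triples $t_1,\dots,t_n$ satisfy
\[
D_{\Lambda(V)}(t_1,\dots,t_n)\leq\delta(n):=\max\{1,2^{n/2-1}\}.
\]
\end{Theorem}

\begin{proof}
Suppose first that some class, say $V_1$, has one element. Deleting its coordinate and one coordinate of $V_2$ identifies $\Lambda(V)$ with $\ZZ^n$. The triples then form a submatrix of the incidence matrix of a bipartite multigraph on $V_2\cup V_3$. That matrix is totally unimodular, so the determinant is at most one. This covers all cases with $n\leq3$.

We continue by induction on $n$, and may assume that every class has at least two elements. In particular $n\geq4$. The degree of a vertex is the number of triples $t_i$ containing it. The $n+2$ degrees add up to $3n$, so some vertex $a$ has degree at most two. By symmetry let $a\in V_1$, and put $W=V\setminus\{a\}$. The coordinate function of $a$ is nonzero on $\Lambda(V)$ and has kernel $\Lambda(W)$.

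If $a$ has degree zero, the determinant vanishes. If $a$ has degree one, (D1) bounds it by $\delta(n-1)\leq\delta(n)$. Suppose that $a$ has degree two, with
\[
t_1=e_a+e_b+e_c,\qquad t_2=e_a+e_{b'}+e_{c'} .
\]
Replace $t_2$ by $t_2-t_1=(e_{b'}-e_b)+(e_{c'}-e_c)$. Both summands lie in $\Lambda(W)$. By (D1) and linearity of the determinant,
\begin{align*}
D_{\Lambda(V)}(t_1,\dots,t_n)\leq{}& D_{\Lambda(W)}(e_{b'}-e_b,t_3,\dots,t_n)\\
&+D_{\Lambda(W)}(e_{c'}-e_c,t_3,\dots,t_n).
\end{align*}

If $b=b'$, the first term is zero. Otherwise let $W'$ be obtained from $W$ by identifying $b$ with $b'$, so that $|W'|=n$. Adding the two coordinates defines a surjection $\Lambda(W)\to\Lambda(W')$ with kernel $\ZZ(e_{b'}-e_b)$, and it sends triples to triples. By (D2) and induction, the first term is at most $\delta(n-2)$. The same argument applies to the second term. Since $n\geq4$, we have $2\delta(n-2)=\delta(n)$.
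\end{proof}

\begin{Corollary}\label{kappa}
For all $m\geq2$ we have $\kappa(m)\leq2^{3m/2-2}$.
\end{Corollary}

\begin{proof}
Let $V_s=\{s\}\times\{1,\dots,m\}$ for $s=1,2,3$, so that $n=3m-2$. Define
\[
\pi\colon\Lambda(V)\to\ML(A_m),\qquad \pi(x)=\sum_{s,i}x_{s,i}\,\eps_se_i^T .
\]
The row sums of $\pi(x)$ vanish because $x$ has the same sum on each class. The triple with indices $i,j,k$ is sent to $c(i,j,k)$. The cycles generate $\ML(A_m)$, so $\pi$ is surjective. By \eqref{eq:eps}, the $m$ triples with $i=j=k$ form a basis of its kernel. Hence (D2) and Theorem~\ref{triples} show that any $2m-2$ cycles have determinant at most $\delta(3m-2)=2^{3m/2-2}$ in $\ML(A_m)$.

Let $h_0c_0+\dots+h_kc_k=0$ be a primitive relation. Extend $c_1,\dots,c_k$ to $2m-2$ linearly independent cycles, and let $\Delta\neq0$ be their determinant. By Cramer's rule, $\Delta c_0$ is an integer combination of them, and by independence only $c_1,\dots,c_k$ occur. The resulting relation is an integer multiple of the primitive one. Thus $h_0$ divides $\Delta$, and $|h_0|\leq2^{3m/2-2}$.
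\end{proof}

\section{Tricoloured systems}\label{sec:systems}

A \emph{tricoloured system} consists of a finite set $X$ of variables and finitely many equations of the form $\sum_{x\in E}x=0$, with $\emptyset\neq E\subseteq X$. Each equation has a colour in $\{1,2,3\}$, and each variable occurs in at most one equation of each colour. A subset $P\subseteq X$ is a set of \emph{pivots} if every element of $P$ occurs in three equations and no equation contains two elements of $P$. Solutions are always taken in the integers.

\begin{Proposition}\label{realise}
Consider a tricoloured system with variables $X$, with $e$ equations and with a set $P$ of pivots. Suppose that its lattice of solutions is $\ZZ h$, with $h\neq0$, and let $m\geq2$.
\begin{enumerate}
\item[(a)] If $m\geq e-2|P|+1$, then $\gc(K_{3,m})\geq|h_x|$ for all $x\in X\setminus P$.
\item[(b)] If $m\geq|X|+1$, then $\mc(K_{3,m})\geq|h_x|$ for all $x\in X$.
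\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Use one column for each pivot, one for each of the $e-3|P|$ equations without a pivot, and one more column, labelled $0$. Attach each equation to the column of its pivot if it has one, and to its own column otherwise. For $x\notin P$ put $c_x=c(i_1,i_2,i_3)$, where $i_s$ is the column of the equation of colour $s$ containing $x$, and $i_s=0$ if there is no such equation.

Let $(y_x)_{x\notin P}$ be integers. A column $i\neq0$ of the table $\sum y_xc_x$ equals $\sum_s\sigma_s\eps_s$. Here $\sigma_s$ is the sum of the $y_x$ in the equation of colour $s$ attached to $i$, and $\sigma_s=0$ if there is none. By \eqref{eq:eps}, the column vanishes exactly when $\sigma_1=\sigma_2=\sigma_3$.

For the column of a pivot, this says that its three equations are satisfied by some value of the pivot, which is then a unique integer. For the column of an equation without a pivot, it says that this equation holds. Column $0$ vanishes when all the others do, because the row sums are zero. So restriction to $X\setminus P$ is an isomorphism from the lattice of solutions to the lattice of relations among the $c_x$.

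If some $c_x$ is zero, the latter lattice is generated by a unit vector, and the claim is trivial. Otherwise all the $c_x$ are cycles, and Lemma~\ref{rankone} applies.

(b) Use the columns $X\cup\{0\}$. For each colour $s$ form a forest $F_s$ on this set as follows. Take a spanning tree on the variables of each equation of colour $s$, and join to $0$ each variable that occurs in no such equation. Orient the edges arbitrarily, and associate to the edge $(i,j)$ of $F_s$ the $4$-cycle $\eps_s(e_i-e_j)^T$.

An integer combination of these $4$-cycles is given by an integer flow on each of the three forests. By \eqref{eq:eps}, it vanishes exactly when the three flows have the same net outflow $h'_x$ at every $x\in X$. An integer vector $(h'_x)_{x\in X}$ is the net outflow of a flow on $F_s$ if and only if it sums to zero on each component not containing $0$. That flow is then unique and integral. The conditions on the components are precisely the equations of colour $s$.

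Hence the lattice of relations among our $4$-cycles is isomorphic to $\ZZ h$. Its generator has $1$-norm at least $|h_x|$, because $h_x$ is a signed sum of some of its coordinates. Now apply Lemma~\ref{rankone}.
\end{proof}

The \emph{size} of an equation $\sum a_xx=0$ with integer coefficients is defined as $\sum_{a_x\neq0}(1+\log_2|a_x|)$. Arbitrary equations can be added to a tricoloured system at a cost proportional to their size.

\begin{Lemma}\label{add}
Let $S$ be a tricoloured system with variables $X$ and pivots $P$. Let $\mathcal E$ be a set of homogeneous linear equations with integer coefficients in the variables $X\setminus P$, of total size $\sigma$. Then there is a tricoloured system $S'$ with variables $X'\supseteq X$ such that:
\begin{enumerate}
\item[(i)] $P$ is a set of pivots of $S'$;
\item[(ii)] $S'$ has $O(\sigma)$ more variables and equations than $S$, with an absolute implied constant;
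\item[(iii)] restriction to $X$ is an isomorphism from the solutions of $S'$ to the common solutions of $S$ and $\mathcal E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For each term $ax$ of $\mathcal E$ with $2^k\leq|a|<2^{k+1}$, introduce variables $y_1,\dots,y_k$ and equations $y_j-y_{j-1}-y_{j-1}=0$ for $1\leq j\leq k$, where $y_0=x$. Using the binary expansion of $|a|$, replace $ax$ by a signed sum of some of $y_0,\dots,y_k$. We obtain a set $\mathcal E'$ of equations with at most $4\sigma$ terms in total, each with coefficient $\pm1$. A variable may be repeated within an equation.

For each variable $z$ occurring in $\nu\geq1$ terms of $\mathcal E'$, put $z_0=z$ and introduce variables $z_1,\dots,z_{2\nu}$ and equations
\[
z_{j-1}+z_j=0\qquad(1\leq j\leq2\nu),
\]
of colour $1$ for odd $j$ and colour $2$ for even $j$. They force $z_j=(-1)^jz$. If $z$ occurs in an equation of $S$ of colour $1$, replace it there by $z_{2\nu}$. Replace the $j$-th term of $\mathcal E'$ involving $z$ by $z_{2j}$ if that term is $+z$, and by $z_{2j-1}$ if it is $-z$. Give colour $3$ to the equations obtained in this way from $\mathcal E'$.

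Every variable now occurs at most once in each colour. The pivots occur where they did before, and the new variables are integer linear functions of the old ones. This gives (i)--(iii).
\end{proof}

As a first application, we link many copies of one relation.

\begin{Proposition}\label{limit}
The limit $\gamma=\lim_{m\to\infty}\gc(K_{3,m})^{1/m}$ exists.
\end{Proposition}

\begin{proof}
Let $k$ be large and put $\eta=k/\sqrt{\log k}$. All implied constants in this proof are absolute. Take a primitive relation
\[
\sum_{a=0}^{j}h_a\,c(i_{a1},i_{a2},i_{a3})=0
\]
among cycles of $K_{3,k}$, with $h_0=H:=\kappa(k)$. Let $R$ be the system with variables $x_0,\dots,x_j,y_1,\dots,y_k$ and with the equations
\[
y_i+\sum_{a\,:\,i_{as}=i}x_a=0\qquad(1\leq i\leq k,\ 1\leq s\leq3),
\]
where $s$ is the colour. It is tricoloured, it has $3k$ equations, and the $y_i$ are pivots. By \eqref{eq:eps}, its lattice of solutions is generated by a vector with $x_a=h_a$.

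By Corollary~\ref{kappa} we have $\log H=O(k)$. The number $\omega$ of primes dividing $H$ satisfies $\omega!\leq H$, so $\omega=O(k/\log k)$. For each such prime $p$ choose an index $a$ with $p\nmid h_a$, and let $I$ be the set of chosen indices. Let $B=\lceil\sqrt{\log k}\,\rceil$, choose $b_a\in\{1,\dots,B\}$ for $a\in I$ independently and uniformly, and put $q=\sum_{a\in I}b_ah_a$.

Let $p^\alpha$ be a prime power dividing $H$, with $\alpha\geq1$. Conditioning on all coefficients but the one chosen for $p$ shows that $p^\alpha\mid q$ with probability at most $1/B+p^{-\alpha}$. So the expectation of $\log\gcd(H,q)$ is at most
\[
\frac{\log H}{B}+\sum_{p\mid H}\frac{\log p}{p-1}\leq\frac{\log H}{B}+\omega=O(\eta).
\]
Fix a choice for which $d=\gcd(H,q)$ satisfies $\log d=O(\eta)$.

Take $t$ disjoint copies of $R$ and impose the equations
\[
x_0^{(i)}=\sum_{a\in I}b_a\,x_a^{(i+1)}\qquad(1\leq i<t),
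\]
each of size $O(\eta)$. If the $i$-th copy carries $s_i$ times the generator, they read $s_iH=s_{i+1}q$. Their solutions are the integer multiples of the vector with
\[
s_i=(H/d)^{i-1}(q/d)^{t-i},
\]
where $0^0=1$. Lemma~\ref{add} and Proposition~\ref{realise}(a) give $\gc(K_{3,m})\geq(H/d)^{t-1}$ for all $m\geq t(k+O(\eta))$. Letting $t$ grow, we obtain
\[
\liminf_{m\to\infty}\frac{\log\gc(K_{3,m})}{m}\geq\frac{\log\kappa(k)-\log d}{k+O(\eta)} .
\]
Since $\log d=O(\eta)$ and $\eta=o(k)$, the left side is at least $\limsup_k(\log\kappa(k))/k$. By Lemma~\ref{circuits}, this equals $\limsup_k(\log\gc(K_{3,k}))/k$.
\end{proof}

\section{The family of trinomials $1+t+t^{\ell}$}\label{sec:family}

The \emph{Mahler measure} $M(f)$ of a nonzero polynomial $f$ is the exponential of the mean of $\log|f|$ over the unit torus. For a monic polynomial in one variable it is the product of $\max\{1,|\lambda|\}$ over the roots $\lambda$. In this section we bound both complexities from below in terms of $M(1+t+t^\ell)$.

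We first show how to lower the rank of a lattice by a small equation while keeping its volume. A lattice $\Lambda\subseteq\ZZ^d$ is \emph{saturated} if $\Lambda=\RR\Lambda\cap\ZZ^d$. We write $\vol\Lambda$ for its covolume in $\RR\Lambda$, and $\|\cdot\|$ for the Euclidean norm.

\begin{Lemma}\label{section}
Fix $d\geq2$ and $K>1$, and let $N$ be sufficiently large. Let $\Lambda\subseteq\ZZ^d$ be a saturated lattice of rank at least two with $\vol\Lambda\leq K^N$. Then there is $w\in\ZZ^d$ with $\log\|w\|=O(N/\sqrt{\log N})$ such that the saturated lattice $\Lambda'=\Lambda\cap w^\perp$ has rank one less than $\Lambda$ and
\[
\frac{\vol\Lambda}{2\sqrt d}\leq\vol\Lambda'\leq\|w\|\vol\Lambda .
\]
The implied constant depends only on $d$ and $K$.
\end{Lemma}

\begin{proof}
All successive minima of $\Lambda$ are at least one. By Minkowski's second theorem there are therefore independent vectors $x,x'\in\Lambda$ of norm $e^{O(N)}$, with $x$ a shortest nonzero vector. Since $\Lambda$ is saturated, the coordinates of $x$ have greatest common divisor one. Choose $i$ with $|x_i|\geq\|x\|/\sqrt d$, and put $z=x_ix'-x'_ix$. Then $z\in\Lambda$, $z\neq0$ and $z_i=0$.

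Let $B=\lceil N/\sqrt{\log N}\,\rceil$, and let $Q\leq4^B$ be the product of the primes up to $B$. Choose $w^0\in\{0,\dots,Q-1\}^d$ with $w^0\cdot x\equiv1\pmod Q$. Put $w=w^0+Qv$, where $v$ is uniformly distributed in $\{1,\dots,B\}^d$. Then $\log\|w\|=O(B)$, and both $|x_i|$ and $|w\cdot z|$ are at most $e^{O(N)}$. A nonzero integer of this size has $O(N/\log N)$ prime factors larger than $B$. Consider the following four events.

(1) \emph{We have $|w\cdot x|<|x_i|/2$.} Given the other coordinates of $v$, this holds for at most one value of $v_i$. Its probability is at most $1/B$.

(2) \emph{We have $w\cdot z=0$.} Since $z\neq0$, this too has probability at most $1/B$.

(3) \emph{Some prime $p>B$ divides both $x_i$ and $w\cdot x$.} For each prime $p>B$ dividing $x_i$, there is an index $j$ with $p\nmid Qx_j$. Given the other coordinates of $v$, at most one value of $v_j$ makes $w\cdot x$ divisible by $p$. So the event has probability $O(N/(B\log N))$.

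(4) \emph{We have $w\cdot z\neq0$, and some prime $p>B$ with $p\nmid x_i$ divides both $w\cdot z$ and $w\cdot x$.} Condition on all coordinates of $v$ except $v_i$. As $z_i=0$, this fixes $w\cdot z$ and leaves $O(N/\log N)$ possible primes. Each of them divides $w\cdot x$ for at most one value of $v_i$. Again the probability is $O(N/(B\log N))$.

These probabilities tend to zero, so we may choose $w$ avoiding all four events. No prime up to $B$ divides $w\cdot x$, by the choice of $w^0$. Hence $w\cdot x$ and $w\cdot z$ are coprime, and $w\cdot\Lambda=\ZZ$.

Let $\bar w$ be the orthogonal projection of $w$ to $\RR\Lambda$. The translates of $\RR\Lambda'$ that meet $\Lambda$ are spaced at distance $1/\|\bar w\|$, so $\vol\Lambda'=\|\bar w\|\vol\Lambda$. Finally,
\[
\|w\|\geq\|\bar w\|\geq\frac{|w\cdot x|}{\|x\|}\geq\frac1{2\sqrt d}. \qedhere
\]
\end{proof}

\begin{Proposition}\label{trinomial}
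Let $\ell\geq5$ with $\ell\equiv2\pmod3$, and put $M_\ell=M(1+t+t^\ell)$. Then
\[
\gamma\geq M_\ell^3\qquad\text{and}\qquad\liminf_{m\to\infty}\mc(K_{3,m})^{1/m}\geq M_\ell .
\]
\end{Proposition}

\begin{proof}
We keep $\ell$ fixed and let $N$ grow. Constants may depend on $\ell$. Let $S$ be the system with variables $x_0,\dots,x_{N+\ell-1}$ and equations
\[
E_n:\quad x_n+x_{n+1}+x_{n+\ell}=0\qquad(0\leq n<N),
\]
where $E_n$ is coloured by the residue of $n$ modulo $3$. The variable $x_n$ can occur only in $E_n$, $E_{n-1}$ and $E_{n-\ell}$. These have different colours because $\ell\equiv2\pmod 3$, so $S$ is tricoloured. For the same reason, each equation contains exactly one variable whose index is divisible by $3$. Hence
\[
P=\{x_n:\ell\leq n<N,\ 3\mid n\}
\]
is a set of pivots, and $|P|=N/3+O(1)$.

Call $x_0,\dots,x_{\ell-1}$ and $x_N,\dots,x_{N+\ell-1}$ the \emph{boundary variables}. None of them is a pivot. A solution of $S$ is determined by its first $\ell$ values, which form an arbitrary vector $s\in\ZZ^\ell$. Its last $\ell$ values form the vector $C^Ns$, where $C$ is the companion matrix of $1+t+t^\ell$. So restriction to the boundary variables identifies the solutions with the saturated lattice
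\[
\Lambda=\{(s,C^Ns):s\in\ZZ^\ell\}\subset\ZZ^{2\ell}.
\]

If $\sigma_1,\dots,\sigma_\ell$ are the singular values of $C^N$, then
\[
\vol\Lambda=\prod_{j=1}^\ell(1+\sigma_j^2)^{1/2}\geq\prod_{j=1}^\ell\max\{1,\sigma_j\}\geq M_\ell^N .
\]
The last step is Weyl's inequality: the product of the $k$ largest singular values is at least the absolute value of the product of any $k$ eigenvalues. Also $\vol\Lambda\leq K^N$ for some constant $K>1$.

Apply Lemma~\ref{section} $\ell-1$ times in succession. Each step multiplies the volume by at most $e^{o(N)}$, so for large $N$ all the lattices involved have volume at most $(2K)^N$, and the lemma applies at every step. We obtain $\ell-1$ equations in the boundary variables, of total size $o(N)$. They cut $\Lambda$ down to a lattice $\ZZ b$ of rank one with
\[
\|b\|=\vol(\ZZ b)\geq(2\sqrt{2\ell})^{1-\ell}M_\ell^N .
\]

Add these equations to $S$ by Lemma~\ref{add}. The result is a tricoloured system with $N+o(N)$ variables, $N+o(N)$ equations and $N/3+O(1)$ pivots. Its lattice of solutions is $\ZZ h$, where $h$ restricts to $b$ on the boundary variables. So some boundary variable $x$ has $|h_x|\geq c\,M_\ell^N$, with a constant $c>0$. Proposition~\ref{realise} now gives
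\begin{align*}
\gc(K_{3,m})&\geq c\,M_\ell^N\quad\text{for all } m\geq N/3+o(N),\\
\mc(K_{3,m})&\geq c\,M_\ell^N\quad\text{for all } m\geq N+o(N).
\end{align*}
Given $0<\theta<1$ and a large $m$, take $N=\lfloor3\theta m\rfloor$ in the first line and $N=\lfloor\theta m\rfloor$ in the second. Letting $m\to\infty$ and then $\theta\to1$ proves both claims.
\end{proof}

\begin{Remark}
The first member of the family already improves on the base $2$. Indeed $1+t+t^5=(1+t+t^2)(1-t^2+t^3)$, so $M_5=1.3247\ldots$ is the real root of $t^3=t+1$, and $M_5^3=2.3247\ldots$.
\end{Remark}

\section{Graver and Markov complexity of $K_{3,m}$}\label{sec:main}

We need two published facts about Mahler measures. By a theorem of Boyd \cite{Bo}, extended by Lawton \cite{La}, every nonzero polynomial $f(x,y)$ satisfies $M(f(t,t^\ell))\to M(f)$ as $\ell\to\infty$. Smyth \cite{Sm} evaluated $\mu=M(1+x+y)$:
\[
\log\mu=\frac{3\sqrt3}{4\pi}\Bigl(1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\cdots\Bigr)=0.323065\ldots.
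\]

\begin{Theorem}\label{main}
\begin{enumerate}
\item[(a)] For all $m\geq2$ we have $\gc(K_{3,m})<\frac12m^4(2\sqrt2)^m$. In particular $\gc(K_{3,m})<3^{m-1}$ for all $m\geq420$.
\item[(b)] The limit $\gamma=\lim_{m\to\infty}\gc(K_{3,m})^{1/m}$ exists, and
\[2.6358\ldots=\mu^3\leq\gamma\leq2\sqrt2=2.8284\ldots.\]
\item[(c)] $(\mu-o(1))^m\leq\mc(K_{3,m})\leq(\gamma+o(1))^m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By Lemma~\ref{circuits} and Corollary~\ref{kappa},
\[
\gc(K_{3,m})<2m^4\cdot2^{3m/2-2}=\tfrac12m^4(2\sqrt2)^m .
\]
The right side is less than $3^{m-1}$ exactly when
\[
\frac m2\log\frac98-4\log m-\log\frac32>0 .
\]
At $m=420$ the first term exceeds $24.73$, while $4\log m+\log\frac32<24.57$. The expression is increasing for $m\geq68$, so it is positive for all $m\geq420$.

(b) The limit exists by Proposition~\ref{limit}, and $\gamma\leq2\sqrt2$ by (a). Proposition~\ref{trinomial} gives $\gamma\geq M_\ell^3$ for all $\ell\geq5$ with $\ell\equiv2\pmod3$, and $M_\ell\to\mu$ by Boyd's theorem.

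(c) The lower bound follows in the same way from Proposition~\ref{trinomial}. The upper bound follows from (b) and $\mc(K_{3,m})\leq\gc(K_{3,m})$.
\end{proof}

The \emph{Gr\"obner complexity} is defined like the Graver complexity, with universal Gr\"obner bases in place of Graver bases. Hemmecke and Nairn \cite{HN} proved that the two agree whenever the universal Gr\"obner basis of $A$ is its Graver basis. This is the case for the unimodular matrix $A_m$, see \cite{St}.

\begin{Corollary}
The Gr\"obner complexity of $K_{3,m}$ is $(\gamma+o(1))^m$, and it is smaller than $3^{m-1}$ for all $m\geq420$.
\end{Corollary}

The \emph{degree} of a move ${\bf u}$ is $\|{\bf u}^+\|_1$.

\begin{Corollary}
For every $r$, the $3\times m\times r$ tables with fixed line sums are connected by moves of degree less than $\frac32m^4(2\sqrt2)^m$. The largest degree of an element of their Graver basis, as $r$ varies, is $(\gamma+o(1))^m$.
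\end{Corollary}

\begin{proof}
By the proof of Proposition~\ref{zerosum}(a), the layers of an element of $\MG(A_m^{(r)})$ decompose conformally into at most $\gc(K_{3,m})$ cycles in total. Each cycle has degree two or three. So the largest degree lies between $\gc(K_{3,m})$ and $3\gc(K_{3,m})$. Since the Graver basis is a Markov basis, both claims follow from Theorem~\ref{main}.
\end{proof}

\begin{Remark}
We have not determined $\gamma$, and we do not know whether it equals $\mu^3$. Nor do we know the least $m$ for which \eqref{conj} fails; it lies between $5$ and $420$. For the Markov complexity the gap in Theorem~\ref{main}(c) is wider. Our lower bound uses only $4$-cycles, and it remains open whether $\mc(K_{3,m})$ is exponentially smaller than $\gc(K_{3,m})$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AT} S. Aoki and A. Takemura, Minimal basis for a connected Markov chain over $3\times3\times K$ contingency tables with fixed two-dimensional marginals, Aust. N. Z. J. Stat. 45 (2003), 229--249.

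\bibitem{BO} Y. Berstein and S. Onn, The Graver complexity of integer programming, Ann. Comb. 13 (2009), 289--296.

\bibitem{Bo} D. W. Boyd, Speculations concerning the range of Mahler's measure, Canad. Math. Bull. 24 (1981), 453--469.

\bibitem{BR} H. Bruhn and D. Rautenbach, Maximal determinants of combinatorial matrices, Linear Algebra Appl. 553 (2018), 37--57.

\bibitem{DHOW} J. A. De Loera, R. Hemmecke, S. Onn and R. Weismantel, $N$-fold integer programming, Discrete Optim. 5 (2008), 231--241.

\bibitem{DO} J. A. De Loera and S. Onn, All linear and integer programs are slim 3-way transportation programs, SIAM J. Optim. 17 (2006), 806--821.

\bibitem{DS} P. Diaconis and B. Sturmfels, Algebraic algorithms for sampling from conditional distributions, Ann. Statist. 26 (1998), 363--397.

\bibitem{EGV} W. Eberly, M. Giesbrecht and G. Villard, On computing the determinant and Smith form of an integer matrix, Proc. 41st IEEE Symposium on Foundations of Computer Science (2000), 675--685.

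\bibitem{FH} E. Finhold and R. Hemmecke, Lower bounds on the Graver complexity of $M$-fold matrices, arXiv:1311.3853.

\bibitem{HN} R. Hemmecke and K. A. Nairn, On the Gr\"obner complexity of matrices, J. Pure Appl. Algebra 213 (2009), 1558--1563.

\bibitem{HS} S. Ho\c sten and S. Sullivant, A finiteness theorem for Markov bases of hierarchical models, J. Combin. Theory Ser. A 114 (2007), 311--321.

\bibitem{KT} D. Kosta and A. Thoma, Unboundedness of Markov complexity of monomial curves in $\mathbb A^n$ for $n\geq4$, J. Pure Appl. Algebra 224 (2020), 106249; arXiv:1809.09932.

\bibitem{KOT} T. Koyama, M. Ogawa and A. Takemura, Markov degree of configurations defined by fibers of a configuration, arXiv:1405.2676.

\bibitem{KuT} T. Kudo and A. Takemura, A lower bound for the Graver complexity of the incidence matrix of a complete bipartite graph, arXiv:1102.4674.

\bibitem{La} W. M. Lawton, A problem of Boyd concerning geometric means of polynomials, J. Number Theory 16 (1983), 356--362.

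\bibitem{LSW} D. Lind, K. Schmidt and T. Ward, Mahler measure and entropy for commuting automorphisms of compact groups, Invent. Math. 101 (1990), 593--629.

\bibitem{Mc} T. A. McCourt, Growth rates of groups associated with face 2-coloured triangulations and directed Eulerian digraphs on the sphere, arXiv:1408.2984.

\bibitem{OTV} S. Onn, A. Thoma and M. Vladoiu, Asymptotic behavior of Markov complexity of matrices, arXiv:2210.01686.

\bibitem{SS} F. Santos and B. Sturmfels, Higher Lawrence configurations, J. Combin. Theory Ser. A 103 (2003), 151--164.

\bibitem{Sm} C. J. Smyth, On measures of polynomials in several variables, Bull. Austral. Math. Soc. 23 (1981), 49--63.

\bibitem{St} B. Sturmfels, Gr\"obner Bases and Convex Polytopes, University Lecture Series 8, American Mathematical Society, Providence, 1996.

\end{thebibliography}

\end{document}
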